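\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{\bf Theorem}
\newtheorem{Lemma}[Theorem]{\bf Lemma}
\newtheorem{Proposition}[Theorem]{\bf Proposition}
\newtheorem{Corollary}[Theorem]{\bf Corollary}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\CS{{\mathcal S}}
\def\CT{{\mathcal T}}
\def\CD{{\mathcal D}}
\def\ch{{\mathfrak c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Classification of exchange relation planar algebras]{The classification of exchange relation planar algebras with commutative $2$-box algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 46L37; Secondary 16T05, 05E30}

\begin{abstract}
We classify, in all dimensions, the exchange relation subfactor planar algebras whose algebra of $2$-boxes is commutative. Each is obtained by gluing, along a sequence of homomorphisms of finite groups $G_1\to\cdots\to G_r$, crossed products by the $G_t$ of trivial, Temperley--Lieb or dihedral planar algebras. All such data occur, and in reduced form they are a complete invariant.
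\end{abstract}

\maketitle

All planar algebras below are over $\C$ and carry a positive definite $*$-structure, and closed loops of either shading have the same value $\delta>0$. Kodiyalam and Sunder \cite{KdySnd} showed that non-degenerate planar algebras of depth two correspond to semisimple and cosemisimple Hopf algebras. Their presentation rests on a relation that moves one $2$-box past another. It is the simplest instance of the exchange relations of Landau \cite{Lnd}, and one would like to know what replaces the Hopf algebra for a general exchange relation.

We answer this question when the algebra $P_2$ is commutative, which in depth two is the case of a finite group. The group is replaced by a {\em chain} $\ch$. This is a sequence of homomorphisms $G_1\to\cdots\to G_r$ of finite groups, together with an action of each $G_t$ on a trivial planar algebra, a Temperley--Lieb planar algebra, or the planar algebra of a polygon with a prime number of sides. To each chain we attach a planar algebra $P(\ch)$. Our main result, Theorem \ref{main}, says that $\ch\mapsto P(\ch)$ is a bijection, up to isomorphism, onto the exchange relation planar algebras with commutative $P_2$.

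The earlier classifications known to us bound the dimension of $P_2$. Dimension $3$ is covered by the work of Bisch and Jones \cite{BscJns2,BscJns3}, and dimension $4$ by that of Liu \cite{Liu}; in these dimensions commutativity is automatic. Lu and Liu \cite{LuLiu} treated the commutative case in dimension $5$ with the help of a computer. We start from their observation that the exchange relation holds exactly when certain graphs are forests. The homomorphisms and actions in a chain can be non-trivial only from dimension $6$ onwards, so they do not appear in those lists.

We do not classify the planar algebras for which both products on $P_2$ are non-commutative. The appendix shows that such a classification would have to include near-group fusion categories of irrational dimension.

\section{Exchange relation planar algebras}

Our reference for planar algebras is \cite{Jns2}. Group the strings in pairs and call the resulting band $A$, so that $P_2=\End(A)$ and $P_3=\Hom(A\otimes A,A)$. Let $m\in P_3$ be $\delta^{1/2}$ times the tangle that merges two bands into one. Besides its usual product, $P_2$ has the convolution
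\[ x*y=m(x\otimes y)m^*, \]
whose unit is the Jones projection $e$. We write $\bar x$ for the rotation of $x$ through $180^\circ$, and $\tr$ for the picture trace with $\tr(1)=\delta^2$.

There are three ways to form a $3$-box by joining two $2$-boxes along one string. For a subspace $\CD=\bar\CD$ of $P_2$ they span the subspaces
\[ E_0=\spn\{m(x\otimes y)\},\quad E_1=\spn\{z\,m(x\otimes 1)\},\quad E_2=\spn\{z\,m(1\otimes y)\}, \]
where $x,y,z\in\CD$. The rotation of $P_3$ permutes these cyclically. Call $\CD$ an {\em exchange space} if
\begin{itemize}
\item $\CD$ is a finite-dimensional $*$-subalgebra containing $1$ and $e$, and is closed under convolution;
\item $xe,ex\in\C e$ and $x*1,1*x\in\C 1$ for all $x\in\CD$;
\item $E_1\subset E_0+E_2$.
\end{itemize}
An {\em exchange relation planar algebra} is an irreducible subfactor planar algebra $P$ that is generated by $P_2$ and for which $P_2$ is an exchange space. In depth two, one has $E_0=E_1=E_2$.

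We need three known results. The first is Landau's evaluation algorithm \cite{Lnd}; see also \cite[Lemma 1]{KdySnd}.

\begin{Lemma}\label{landau}
If $\CD$ is an exchange space, the relations listed above reduce each $\CD$-labelled $k$-tangle to a linear combination of such tangles with no internal faces and at most $\max(k-1,0)$ boxes.
\end{Lemma}

Thus the planar subalgebra generated by $\CD$ is connected and irreducible, and hence spherical \cite[Lemma 8]{KdySnd}. It is an exchange relation planar algebra with $2$-box space $\CD$ and $3$-box space $E_0+E_2$. Since the relations evaluate all closed diagrams and the inner product is definite, the relations determine this planar algebra up to isomorphism.

Recall that a non-zero projection $b\in P_2$ is a {\em biprojection} if $\bar b=b$ and $b*b=\tr(b)b$. The second result describes intermediate subfactors; see \cite{Bsc,Bks}.

\begin{Lemma}\label{inter}
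Let $b$ be a biprojection in an irreducible subfactor planar algebra $P$. Then the subalgebras $bP_2b$ and $b*P_2*b$ are the $2$-box algebras of irreducible subfactor planar algebras, with convolutions $x*y$ and $\tr(b)^{-1}x*y$ respectively.
\end{Lemma}

The third is the main theorem of \cite{BscJns3}.

\begin{Lemma}\label{thirteen}
A subfactor planar algebra generated by one $2$-box, with $\dim P_2=3$ and $\dim P_3=13$, is that of $R\rtimes\Z_2\subset R\rtimes D_5$, where $D_5$ is dihedral of order $10$.
\end{Lemma}

\section{Hypergroups and forests}

By a {\em hypergroup} we mean a finite set $\CS$ with an involution $i\mapsto\bar i$ and an associative product
\[ i*j=\sum_{k\in\CS} c_{ij}^k\,k,\qquad c_{ij}^k\geq 0, \]
on $\C\CS$, subject to the following conditions. The unit $e$ lies in $\CS$, and the involution reverses products. There are numbers $d_i=d_{\bar i}>0$ such that $i\mapsto d_i$ is an algebra homomorphism and $c_{ij}^e=\delta_{j,\bar i}\,d_i$.

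If $P$ is an irreducible subfactor planar algebra and $P_2$ is commutative, its minimal projections form a hypergroup under convolution, with $d_i=\tr(i)$. We call these {\em subfactor hypergroups}.

Put $w_{ij}^k=d_kc_{ij}^k$. This is the coefficient of $e$ in $i*j*\bar k$, and therefore
\begin{equation}\label{recip}
w_{ij}^k=w_{k\bar j}^{\,i}=w_{\bar ik}^{\,j},\qquad \sum_kw_{ij}^k=d_id_j,\qquad \sum_jw_{ij}^k=d_id_k.
\end{equation}
For subsets $I,J\subset\CS$, we write $I^+=\sum_{i\in I}i$ and $d(I)=\sum_{i\in I}d_i$, and we let $I\circ J$ be the support of $I^+*J^+$. The operation $\circ$ is associative. We usually omit braces around singletons. By \eqref{recip}, the conditions $k\in i\circ j$, $i\in k\circ\bar j$ and $j\in\bar i\circ k$ are equivalent.

If $i\circ J=k$, then $w_{ij}^k=d_id_j$ for all $j\in J$. So \eqref{recip} also gives
\begin{equation}\label{size}
i\circ J=k\quad\Longrightarrow\quad d_k\geq d(J),\ \text{ with equality exactly when }\ \bar i\circ k=J.
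\end{equation}

A subset $H$ is {\em closed} if $e\in H=\bar H=H\circ H$. It is then a hypergroup, and $h*H^+=H^+*h=d_hH^+$ for $h\in H$. The {\em stabiliser}
\[ \Stab(k)=\{h: h\circ k=k\} \]
is closed by \eqref{size}, and is contained in $k\circ\bar k$.

Applying $d$ to $i*\bar i$ shows that $d_i\geq1$, with equality exactly when $i\circ\bar i=e$. Elements with $d_i=1$ are called {\em thin}. They form a group $G(\CS)$, which permutes $\CS$ by left and by right multiplication. A map $\varphi$ from $\CS$ to a group is a {\em homomorphism} if $\varphi(k)=\varphi(i)\varphi(j)$ whenever $k\in i\circ j$.

For $j\in\CS$, let $\Gamma_j$ be the bipartite graph on a left and a right copy of $\CS$, in which the left vertex $i$ is joined to the right vertex $k$ when $k\in i\circ j$. It has no isolated vertices, and its thin vertices are leaves. We call $\CS$ a {\em forest hypergroup} if no $\Gamma_j$ contains a cycle. The next lemma is due to Lu and Liu \cite{LuLiu}; we include a proof in the form that we need.

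\begin{Lemma}\label{forest}
Let $\CS\subset P_2$ be a set of non-zero orthogonal projections with sum $1$ which is a hypergroup under convolution and rotation, with unit $e$. Then $\C\CS$ is an exchange space if and only if $\CS$ is a forest hypergroup. In that case, the planar algebra that it generates depends only on the hypergroup $\CS$.
\end{Lemma}

\begin{proof}
Since $1=\CS^+$, only the condition $E_1\subset E_0+E_2$ is in question. Put $m_{ij}^k=k\,m(i\otimes j)$. As $m_{ij}^k(m_{ij}^k)^*=c_{ij}^kk$, this element is non-zero exactly when $k\in i\circ j$. The non-zero ones are linearly independent, because the projections are orthogonal.

Fix $j$, and identify the span of the $m_{ij}^k$ with the space of functions on the edges of $\Gamma_j$. Then $m(i\otimes j)$ is the indicator function of the edges at the left vertex $i$, and $k\,m(1\otimes j)$ is that of the edges at the right vertex $k$. These vertex functions span $(E_0+E_2)(1\otimes j)$, while $E_1(1\otimes j)$ is the whole space. So $E_1\subset E_0+E_2$ if and only if, for each $j$, the vertex functions span all functions on edges.

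If $\Gamma_j$ has a cycle, the alternating sum around it is a non-zero functional that kills all vertex functions. If $\Gamma_j$ is a forest, delete an edge and take the component of its left end. The indicator function of that edge is the sum of the left vertex functions in this component minus the sum of the right ones. This proves the equivalence. It also shows that $\CS$ determines all the relations used in Lemma \ref{landau}, including $\delta^2=d(\CS)$.
\end{proof}

\section{Definition of $\CS(\ch)$}

For $\gamma>2$, let $T_\gamma=\{e,\rho\}$ be the hypergroup with
\[ \rho*\rho=(\gamma-1)e+(\gamma-2)\rho. \]
By Jones' theorem \cite{Jns1,Jns2}, it is a subfactor hypergroup exactly when
\[ \gamma\in\{4\cos^2(\pi/n):n\geq5\}\cup[4,\infty), \]
and it then comes from the Temperley--Lieb planar algebra of index $\gamma$. We call such $\gamma$ {\em admissible}.

For odd $q$, the {\em polygon} $C_q$ is the hypergroup consisting of the elements $[0]$ and $[s]+[-s]$, $s\neq0$, of the group algebra of $\Z_q$. The hypergroup of the planar algebra in Lemma \ref{thirteen} is $C_5$. For a prime $p$ we have $\Aut(C_p)=\F_p^\times/\pm1$, since $[1]+[-1]$ generates the algebra $\C C_p$.

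A hypergroup $B$ is {\em basic} if it is trivial, or $T_\gamma$ with $\gamma$ admissible, or $C_p$ with $p\geq5$ prime. Given a finite group $G$ and an action $\alpha:G\to\Aut(B)$, we let $B\rtimes G$ be the set $B\times G$ with the product
\[ (b,g)*(b',g')=(b*\alpha_g(b'),gg'). \]
Such hypergroups will be called {\em elementary}. The thin elements of $B\rtimes G$ form the subgroup $G$. Any homomorphism from $B\rtimes G$ to a group factors through the projection to $G$, because it kills the sets $b\circ\bar b$ and these generate $B$.

The gluing that we use is the analogue of the wedge product of Schur rings and association schemes \cite{LngMan,Mzy}. Let $U$ and $V$ be hypergroups and $\varphi:U\to G(V)$ a homomorphism. Let $K$ be its image and $L$ its kernel, and put $\lambda=d(L)$. For $g\in K$, let $F_g=\varphi^{-1}(g)^+$. Separating $u*U^+=U^+*u=d_uU^+$ into fibres gives
\begin{equation}\label{fibre}
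u*F_g=d_uF_{\varphi(u)g},\qquad F_g*u=d_uF_{g\varphi(u)}\qquad(u\in U).
\end{equation}
Thus $F_e/\lambda$ is a central idempotent of $\C U$, and cuts out a copy of $\C K$.

Replacing this direct summand by $\C V$ gives a hypergroup
\[ U\wedge_\varphi V=U\sqcup(V\setminus K), \]
which we now describe explicitly. Define a linear map $\iota:\C V\to\C(U\wedge_\varphi V)$ by $\iota(g)=F_g$ for $g\in K$ and $\iota(k)=k$ for $k\notin K$. The product extends that of $U$, and for $u\in U$ and $y,y'\in\C V$ it satisfies
\begin{equation}\label{wedge}
\begin{gathered}
\iota(y)*\iota(y')=\lambda\,\iota(y*y'),\\
u*\iota(y)=d_u\,\iota(\varphi(u)*y),\qquad \iota(y)*u=d_u\,\iota(y*\varphi(u)).
\end{gathered}
\end{equation}
The involution is inherited, and the numbers $d_k$ for $k\in V\setminus K$ are multiplied by $\lambda$. We call the wedge {\em reduced} if $K\neq V$ and every non-empty fibre of $\varphi$ has at least two elements.

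There is a natural surjection $U\wedge_\varphi V\to V$, equal to $\varphi$ on $U$. If $K\neq V$, composition with it identifies the homomorphisms from $V$ to a group with those from $U\wedge_\varphi V$. Indeed, a homomorphism on the wedge kills $L$, because $L$ stabilises each $k\notin U$. It is then constant on the fibres of $\varphi$, and descends to $V$ by \eqref{wedge}.

A {\em chain} $\ch$ of length $r\geq1$ consists of elementary hypergroups $V_t=B_t\rtimes G_t$, $1\leq t\leq r$, and group homomorphisms $\varphi_t:G_t\to G_{t+1}$, $1\leq t<r$, such that
\begin{itemize}
\item[(i)] if $B_t$ is trivial, then $\varphi_t$ is not injective;
\item[(ii)] if $B_{t+1}$ is trivial, then $\varphi_t$ is not surjective.
\end{itemize}
Two chains are {\em isomorphic} if they have the same sequence $(B_t)$ and there are isomorphisms $G_t\to G_t'$ compatible with the actions and the $\varphi_t$.

Given a chain, put $\CS_1=V_1$ and
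\[ \CS_{t+1}=\CS_t\wedge_{\varphi_t\epsilon_t}V_{t+1}, \]
where $\epsilon_t$ is the composite surjection $\CS_t\to V_t\to G_t$. Finally, set $\CS(\ch)=\CS_r$.

Conditions (i) and (ii) say precisely that all these wedges are reduced. Condition (ii) is the requirement $K\neq V$. If (i) holds, each non-empty fibre of $\varphi_t\epsilon_t$ has at least two elements. If (i) fails, then each element of $G_t\setminus\varphi_{t-1}(G_{t-1})$ (or of $G_1$, when $t=1$) is a fibre by itself.

\section{Properties of $\CS(\ch)$}

\begin{Lemma}\label{isforest}
$\CS(\ch)$ is a forest hypergroup.
\end{Lemma}

\begin{proof}
In a basic hypergroup, $\Gamma_b$ is a path for each $b\neq e$. In $B\rtimes G$, the graph $\Gamma_{(b,g)}$ is a disjoint union of copies of $\Gamma_b$. It remains to see that a wedge of forest hypergroups is one.

For $j\in U$, the graph $\Gamma_j$ of the wedge is the disjoint union of the graph $\Gamma_j$ of $U$ and a matching. For $j\notin U$, it is obtained from the graph $\Gamma_j$ of $V$ by replacing each vertex $g\in K$ by the vertices in $\varphi^{-1}(g)$, all with the same neighbours as $g$. Since $g$ is thin, it is a leaf, and no cycle is created.
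\end{proof}

\begin{Lemma}\label{unique}
$\CS(\ch)\cong\CS(\ch')$ if and only if $\ch\cong\ch'$.
\end{Lemma}

\begin{proof}
Isomorphic chains clearly give isomorphic hypergroups. For the converse, we recover $\ch$ from $\CS(\ch)$.

In $B\rtimes G$, each stabiliser is a closed subset of $B$, and so is trivial or equal to $B$. As $B\circ(b,g)=B\times g$, it is trivial. This hypergroup determines its data: $G$ is the group of thin elements, $B$ is the smallest closed subset containing all the $i\circ\bar i$, and the action is by conjugation. The identification of $B$ with a basic hypergroup does not affect the action, since $\Aut(B)$ is abelian.

Now consider a reduced wedge $U\wedge_\varphi V$ with $V$ elementary. Each $k\notin U$ has stabiliser $L\neq e$, and each $u\in U$ has stabiliser contained in $u\circ\bar u\subset L$. So $L$ is the largest stabiliser. By \eqref{fibre}, the fibre through $u$ is $u\circ L$, and hence $U=\{i:i\circ L\neq i\}$. Then \eqref{wedge} recovers $V$ and $\varphi$. The lemma follows by induction on the length.
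\end{proof}

To produce a planar algebra, we use the spin planar algebra of a finite set $\Omega$ \cite{Jns2}. We shade it so that its $2$-box space is the space $M_\Omega$ of matrices, with the entrywise product as multiplication and the matrix product as convolution. Its tensor product with finitely many Temperley--Lieb planar algebras has $2$-box space $M_\Omega\otimes\C\CT$, where $\CT$ is a direct product of hypergroups $T_\gamma$ with $\gamma$ admissible. We regard elements of this space as matrices with entries in $\C\CT$.

A {\em model} of a hypergroup $\CS$ is a realisation of $\CS$, as in Lemma \ref{forest}, by projections in such a space. In a model, $\CS^+$ is the matrix with all entries $\CT^+$. So the equations $i*\CS^+=\CS^+*i=d_i\CS^+$ read
\begin{equation}\label{rows}
\sum_{x'}i(x,x')*\CT^+=\sum_{x'}\CT^+*i(x',x)=d_i\CT^+\qquad(x\in\Omega).
\end{equation}

\begin{Lemma}\label{model}
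$\CS(\ch)$ has a model.
\end{Lemma}

\begin{proof}
We construct, by induction on $t$, a model of $\CS_t$ together with a map $\pi:\Omega\to G_t$ whose fibres all have the same size, such that $i(x,x')\neq0$ implies $\pi(x')=\pi(x)\epsilon_t(i)$.

First take an elementary hypergroup $B\rtimes G$. If $B$ is trivial or $T_\gamma$, let $\Omega=G$ and $\CT=B$, and let $(b,g)$ be the matrix with entry $b$ at each position $(x,xg)$. If $B=C_p$, let $\Omega=G\times\F_p$ and let $\CT$ be trivial. The element $(\pm s,g)$ is then the indicator matrix of the pairs
\[ \big((x,a),(xg,a')\big)\quad\text{with}\quad a'-a\in\alpha_x(\pm s). \]
These matrices multiply according to the rule for $B\rtimes G$. In both cases $\pi$ is the projection to $G$, and the thin elements are the permutation matrices of a free right action of $G$ on $\Omega$.

Now let $U=\CS_t$, $V=V_{t+1}$ and $\varphi=\varphi_t\epsilon_t$, with image $K$. Let $(\Omega,\CT,\pi)$ be the data for $U$, and $(\Omega',\CT',\pi')$ those just described for $V$. The fibres of $\varphi_t\pi:\Omega\to K$ have a common size $f$. The matrix $F_g$ has entry $\CT^+$ where $\varphi_t\pi(x')=\varphi_t\pi(x)g$, and is zero elsewhere. So \eqref{rows} gives $\lambda=f\,d(\CT)$.

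Choose a set $O$ of representatives for the $K$-orbits in $\Omega'$. The map
\[ \theta:\Omega\times O\to\Omega',\qquad \theta(x,o)=o\cdot\varphi_t\pi(x), \]
has all its fibres of size $f$. For $u\in U$ and $y\in\C V$, define matrices indexed by $\Omega\times O$, with entries in $\C\CT\otimes\C\CT'$, by
\[ u\big((x,o),(x',o')\big)=\delta_{o,o'}\,u(x,x')\otimes e,\qquad \iota(y)(z,z')=\CT^+\otimes y(\theta z,\theta z'). \]
Then $\iota(g)=F_g$ for $g\in K$. Hence the $u\in U$ and the $\iota(k)$, $k\in V\setminus K$, are non-zero orthogonal projections with sum $1$, and rotation acts correctly on them. The first equation of \eqref{wedge} holds because $\CT^+*\CT^+=d(\CT)\CT^+$ and $\lambda=f\,d(\CT)$. The other two follow from \eqref{rows}, since $u(z,z')\neq0$ implies $\theta z'=\theta z\cdot\varphi(u)$. We have obtained a model of $\CS_{t+1}$, and $\pi'\theta$ is the required map to $G_{t+1}$.
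\end{proof}

Lemmas \ref{landau}, \ref{forest}, \ref{isforest} and \ref{model} now give the existence half of the classification. The two formulae below follow from the definition of the wedge.

\begin{Theorem}\label{exist}
For each chain $\ch$ there is an exchange relation planar algebra $P(\ch)$, unique up to isomorphism, with commutative $2$-box algebra and hypergroup $\CS(\ch)$. It satisfies
\[ \dim P(\ch)_2=\sum_{t=1}^r|B_t||G_t|-\sum_{t=1}^{r-1}|\varphi_t(G_t)|,\qquad
\delta^2=\frac{\prod_{t=1}^r d(B_t)|G_t|}{\prod_{t=1}^{r-1}|\varphi_t(G_t)|}. \]
\end{Theorem}

\section{From planar algebras to chains}

In this section $\CS$ is a subfactor hypergroup which is also a forest hypergroup. We first show that a non-trivial stabiliser forces $\CS$ to be a wedge. We then show that $\CS$ is elementary if there is no such stabiliser.

\begin{Lemma}\label{stab}
Let $H$ be a closed subset of $\CS$.
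\begin{itemize}
\item[(a)] If $H\circ k=k$ and $i\circ H\neq i$, then $i\circ k$ is a singleton. Likewise, if $k\circ H=k$ and $H\circ i\neq i$, then $k\circ i$ is a singleton.
\item[(b)] $H\circ k=k$ if and only if $k\circ H=k$.
\item[(c)] If $H\neq e$, then $U_H=\{i:i\circ H\neq i\}$ is closed and contains $H$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Choose $i'\in i\circ H$ different from $i$. Then $i'\circ k\subset i\circ H\circ k=i\circ k$, and by symmetry $i'\circ k=i\circ k$. So two left vertices of $\Gamma_k$ have the same set of neighbours. As there is no $4$-cycle, this set is a singleton. The second statement follows on applying the involution.

(b) Suppose that there is a $k$ with $k\circ H=k$ and $H\circ k\neq k$. Choose one with $d_k$ maximal, and put $J=H\circ k$. By (a), $k\circ k$ is a singleton $l$, and
\[ k\circ J=k\circ H\circ k=l. \]
By \eqref{size}, $d_l\geq d(J)>d_k$. Also $l\circ H=l$, so maximality forces $H\circ l=l$. Hence $J\circ J=H\circ k\circ J=l$. This means that in $\Gamma_l$ every left vertex in $\bar J$ is joined to every right vertex in $J$. Since $|J|\geq2$, there is a $4$-cycle, a contradiction. The other implication follows on applying the involution.

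(c) The set $U_H$ contains $H$, since $h\circ H=H$ for $h\in H$. It is stable under the involution by (b). Let $i,j\in U_H$ and $k\in i\circ j$, and suppose that $k\notin U_H$. By (a) and (b), $\bar i\circ k$ is a singleton, which must be $j$. Then $j\circ H=\bar i\circ k\circ H=j$, a contradiction.
\end{proof}

\begin{Proposition}\label{split}
If some stabiliser in $\CS$ is non-trivial, then $\CS$ is a reduced wedge $U\wedge_\varphi V$. Here $U$ and $V$ are subfactor forest hypergroups, and all stabilisers in $V$ are trivial.
\end{Proposition}

\begin{proof}
Let $L$ be maximal among the stabilisers, and put $U=U_L$. By Lemma \ref{stab}, $U$ is a proper closed subset containing $L$. By maximality, $\Stab(k)=L$ for every $k\notin U$.

For $u\in U$ and $k\notin U$, the sets $u\circ k$ and $k\circ u$ are singletons by Lemma \ref{stab}(a) and (b). They lie outside $U$ because $U$ is closed. Let $\varphi(u)$ be the map $k\mapsto u\circ k$ on $\CS\setminus U$. By associativity, $\varphi(u'')=\varphi(u)\varphi(u')$ whenever $u''\in u\circ u'$. In particular $\varphi(\bar u)$ is inverse to $\varphi(u)$. So $\varphi$ is a homomorphism onto a group $K$ of permutations, and its kernel is $L$. Its fibres are the sets $u\circ L$, by \eqref{fibre}, and each has at least two elements.

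By \eqref{fibre} and Lemma \ref{stab}(b), the biprojection $L^+$ is central for convolution. The minimal projections of $L^+*\C\CS*L^+$ are the fibre sums $F_g$, $g\in K$, and the elements $k\notin U$. By Lemma \ref{inter}, they form a subfactor hypergroup $V$ under the product $d(L)^{-1}x*y$. The same lemma shows that $U$ is a subfactor hypergroup.

In $V$, the $F_g$ form a group of thin elements, which we identify with $K$. The first equation of \eqref{wedge} is the definition of the product of $V$. The other two follow from it and from $u*L^+=L^+*u=d_uF_{\varphi(u)}$. Thus $\CS=U\wedge_\varphi V$, and this wedge is reduced.

For $k\notin U$, choosing one element in each fibre embeds the graph $\Gamma_k$ of $V$ in the graph $\Gamma_k$ of $\CS$. The graphs of thin elements are matchings. So $V$ is a forest hypergroup. Finally, thin elements have trivial stabilisers, and so do the elements $k\notin U$ of $V$, because their stabilisers in $\CS$ equal $L$.
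\end{proof}

The next lemma is where the polygons appear. Its first step is the usual argument for distance-regular graphs \cite{BrwChnNmr}.

\begin{Lemma}\label{path}
Suppose that $|\CS|=n+1\geq3$, and that for some $k$ the graph $\Gamma_k$ is a path whose ends are the two copies of $e$. Then $q=2n+1$ is prime and $\CS\cong C_q$.
\end{Lemma}

\begin{proof}
List the vertices of the path as $x_0=e,\ x_1=k,\ x_2,\dots,x_q=e$, starting on the left. Each element of $\CS$ occurs once with an even index and once with an odd index. In the basis $x_0,x_2,\dots,x_{2n}$, right multiplication by $k*\bar k$ is tridiagonal, with non-zero entries next to the diagonal. So every element of $\CS$ is a polynomial in $k*\bar k$. Hence $\CS$ is commutative and its involution is trivial. Exchanging the two sides is then an automorphism of $\Gamma_k$, so that $x_{q-t}=x_t$.

If $n=2$, the graph $\Gamma_{x_2}$ is connected, as we shall see in a moment. We first make a computation valid for all $n\geq2$.

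Put $v=d_k$ and $\xi_t=x_t/\sqrt{d_{x_t}}$. By \eqref{recip}, multiplication by $k$ is symmetric in the normalised basis. So
\[ \xi_t*k=\sqrt{a_{t-1}}\,\xi_{t-1}+\sqrt{a_t}\,\xi_{t+1}, \]
where $a_0,\dots,a_{2n}$ are positive, $a_t=a_{2n-t}$, $a_0=v$, and $a_t=0$ for other $t$. We have $k*k=ve+cx_2$ for some $c>0$, and therefore
\begin{equation}\label{square}
c\,\xi_t*x_2=\sqrt{a_{t-2}a_{t-1}}\,\xi_{t-2}+(a_{t-1}+a_t-v)\,\xi_t+\sqrt{a_ta_{t+1}}\,\xi_{t+2}.
\end{equation}
Taking $t$ even, we see that $\Gamma_{x_2}$ is the bipartite double of the path $x_0,x_2,\dots,x_{2n}$ with a loop added at $x_t$ whenever $a_{t-1}+a_t\neq v$. There is a loop at $x_{2n}$, since $a_{2n}=v$. A second loop would produce a cycle in the double. So there is no other, and using the symmetry $a_t=a_{2n-t}$ for odd $t$, we obtain
\begin{equation}\label{sum}
a_{t-1}+a_t=a_0\qquad(2\leq t\leq 2n-1).
\end{equation}
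Moreover, $\Gamma_{x_2}$ is itself a path whose ends are the two copies of $e$.

Suppose that $n=2$. By Lemmas \ref{landau} and \ref{forest}, $\C\CS$ generates a subfactor planar algebra whose $3$-box space has a basis indexed by the edges of $\Gamma_e$, $\Gamma_k$ and $\Gamma_{x_2}$. Its dimension is $3+5+5=13$, so $\CS\cong C_5$ by Lemma \ref{thirteen}.

Suppose that $n\geq3$. The element $x_2$ satisfies the hypothesis made on $k$; let $a'_t$ be the corresponding numbers. By \eqref{square} and \eqref{sum},
\[ c^2a_0'=va_1,\qquad c^2a_1'=a_2a_3=(v-a_1)a_1,\qquad c^2a_2'=a_4a_5=(v-a_1)a_1. \]
Equation \eqref{sum} for $x_2$ gives $a_1'+a_2'=a_0'$, and so $a_1=v/2$. Thus $a_t=v/2$ for $1\leq t\leq 2n-1$.

It follows that the matrix of $k$ in the basis $\xi_0,\dots,\xi_n$ is $\sqrt{v/2}$ times the corresponding matrix of $[1]+[-1]$ in $C_q$. The equation $\CS^+*k=v\CS^+$ shows that the first matrix has Perron--Frobenius eigenvalue $v$, with eigenvector $(\sqrt{d_{x_t}})_t$. The second has Perron--Frobenius eigenvalue $2$. Hence $v=2\sqrt{v/2}$, so $v=2$ and the matrices are equal. Their eigenvectors then agree, and each $x_t$ is the same polynomial in $k$ as it is in $C_q$. So $\CS\cong C_q$.

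Finally, suppose that $s$ divides $q$ and $1<s<q$. In the graph of $[s]+[-s]$, each vertex $\pm t$ with $s\nmid t$ has the two distinct neighbours $\pm(t+s)$ and $\pm(t-s)$, which are again of this kind. There is then a cycle. So $q$ is prime.
\end{proof}

\begin{Proposition}\label{elem}
If all stabilisers in $\CS$ are trivial, then $\CS$ is elementary.
\end{Proposition}

\begin{proof}
Put $G=G(\CS)$. We may assume that $\CS\neq G$. Choose $k$ with $d_k$ maximal, so that $d_k>1$.

We claim that every leaf of $\Gamma_k$ is thin. If $i$ is a left leaf, then $i\circ k$ is a singleton $j$. By \eqref{size} and maximality, $d_j=d_k$ and $\bar i\circ j=k$. Thus $\bar i\circ i\subset\Stab(k)=e$, and $i$ is thin. For a right leaf, apply the same argument to $\bar k$.

The group $G$ acts on $\Gamma_k$ by left multiplication. It preserves the two sides and acts freely on the vertices. An automorphism of a finite tree fixes its central vertex or central edge, and so fixes a vertex if it preserves the sides. Hence no $g\neq e$ maps a component of $\Gamma_k$ to itself. It follows that a component has at most one thin vertex on each side. But it is a tree with at least two leaves, all thin. So each component is a path with one thin end on each side, and $G$ permutes the components simply transitively.

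Let $g$ be the right end of the component whose left end is $e$. Replacing $k$ by $k*g^{-1}$ only relabels the right vertices, so we may assume that $g=e$. The left vertices of this component form the closed subset $B$ generated by $k\circ\bar k$, and its right vertices form the set $B\circ k$. As $e\in B\circ k$, we have $k\in B$ and $B\circ k=B$. So the component is the graph $\Gamma_k$ of the hypergroup $B$.

By Lemma \ref{inter}, $B$ is a subfactor hypergroup. If $|B|=2$, it is $T_\gamma$ with $\gamma=1+d_k>2$, and $\gamma$ is admissible. Otherwise Lemma \ref{path} shows that $B\cong C_p$ for a prime $p\geq5$. In both cases $B$ is basic.

By simple transitivity, every $i\in\CS$ is uniquely of the form $g*b$ with $g\in G$ and $b\in B$. Then $\bar i\circ i=\bar b\circ b\subset B$. So $B$ is the closed subset generated by all the sets $\bar i\circ i$, and is therefore stable under conjugation by $G$. Hence $\CS=B\rtimes G$.
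\end{proof}

We can now complete the classification.

\begin{Theorem}\label{main}
The map $\ch\mapsto P(\ch)$ is a bijection from the isomorphism classes of chains onto the isomorphism classes of exchange relation planar algebras with commutative $2$-box algebra.
\end{Theorem}

\begin{proof}
The map is well defined and injective by Theorem \ref{exist} and Lemma \ref{unique}. By Lemma \ref{forest}, it remains to show that each subfactor forest hypergroup $\CS$ is isomorphic to some $\CS(\ch)$. We use induction on $|\CS|$.

If all stabilisers are trivial, Proposition \ref{elem} gives a chain of length $1$. Otherwise, write $\CS=U\wedge_\varphi V$ as in Proposition \ref{split}. By Proposition \ref{elem}, $V=B\rtimes G$ is elementary. By induction, $U=\CS(\ch')$ for a chain $\ch'$ of some length $r$. As noted in \S3, the homomorphism $\varphi:U\to G$ factors as $\varphi_r\epsilon_r$ for a group homomorphism $\varphi_r:G_r\to G$. Since the wedge is reduced, appending $\varphi_r$ and $V$ to $\ch'$ gives a chain $\ch$, and $\CS=\CS(\ch)$.
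\end{proof}

Reversing the shading preserves the exchange relation and interchanges the two products. So Theorem \ref{main} also classifies the exchange relation planar algebras whose convolution is commutative.

When all the $\varphi_t$ are trivial, $\CS(\ch)$ is the hypergroup of a free product in the sense of Bisch and Jones; the Fuss--Catalan algebras of \cite{BscJns1} are examples. A non-trivial $\varphi_t$ requires $|V_t|\geq4$ and $|V_{t+1}\setminus\varphi_t(G_t)|\geq2$, while a non-trivial action requires $|V_t|\geq6$. Neither can therefore occur when $\dim P_2\leq5$. Both occur in dimension $6$: the doubling map $\Z_4\to\Z_4$ gives a planar algebra of index $8$, and $C_5\rtimes\Z_2$ gives one of index $10$.

\begin{Corollary}
Let $P$ be an exchange relation planar algebra with commutative $P_2$ and $\delta>1$, having no biprojections other than $e$ and $1$. Then $P$ is Temperley--Lieb, or the planar algebra of a group of prime order, or the planar algebra with hypergroup $C_p$ for a prime $p\geq5$.
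\end{Corollary}

\begin{proof}
Write $P=P(\ch)$. If $r>1$, then $\CS_{r-1}$ is a proper non-trivial closed subset. So $\CS(\ch)=B\rtimes G$. Since $B$ and all subgroups of $G$ are closed, either $G$ is trivial, or $B$ is trivial and $G$ has prime order.
\end{proof}

\section{Appendix: near-group categories}

A unitary near-group category of type $G+\mu$ has as its simple objects the elements of a finite group $G$ and one further object $\rho$, with
\[ \rho\otimes\rho\cong\bigoplus_{g\in G}g\ \oplus\ \mu\rho. \]
Many examples with $\mu=|G|$ are known \cite{Izm,EvnGnn}. If $\mu\geq|G|$, then the dimension $\delta$ of $\rho$ lies strictly between $\mu$ and $\mu+1$, and is irrational.

\begin{Proposition}
If $\mu\geq|G|$, the subfactor planar algebra with $P_k=\End(\rho^{\otimes k})$ is an exchange relation planar algebra.
\end{Proposition}

\begin{proof}
Let $M=\Hom(\rho,\rho\otimes\rho)$ and choose isometries $s_g:g\to\rho\otimes\rho$. Then $P_2=N\oplus\End(M)$, where $N$ is spanned by the $s_gs_g^*$. The three spaces $E_i$ are, in some order,
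\[ (P_2\otimes1)(1\otimes P_2),\qquad (1\otimes P_2)(P_2\otimes1),\qquad I=(P_2\otimes 1)e_2(P_2\otimes 1), \]
and $P_3/I=\bigoplus_g\End(W_g)$, where $W_g=\Hom(g,\rho^{\otimes3})$. Since $P$ has depth three, it is generated by $P_3$. So it suffices to show that the first of the three spaces maps onto $P_3/I$.

The maps $\alpha_g(v)=(v\otimes1)s_g$ and $\beta_g(v)=(1\otimes v)s_g$ are unitaries from $M$ to $W_g$. Put $\Phi_g=\alpha_g^*\beta_g$. For $x,y\in\End(M)$, the element $(x\otimes1)(1\otimes y)$ acts on $W_g$ as $\alpha_gx\Phi_gy\beta_g^*$. The maps $\Phi\mapsto x\Phi y$ span all linear operators on $\End(M)$, so we need only show that the $\Phi_g$ are linearly independent.

Suppose that $\sum c_g\Phi_g=0$, and put $z=\sum c_gs_gs_g^*\in N$. Then
\[ \tr\big(z\,(v^*\otimes1)(1\otimes v')\big)=0\qquad(v,v'\in M). \]
Rotating by one click, we see that the Fourier transform of $z$ is orthogonal to $\End(M)$, and so lies in $N$. Thus the range projections of $z$ and of its Fourier transform both have trace at most $|G|$. The uncertainty principle of \cite{JngLiuWu} says that, for a non-zero $2$-box, the product of these two traces is at least $\delta^2$. As $\delta>\mu\geq|G|$, we conclude that $z=0$.
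\end{proof}

For $\mu\geq2$, both products on $P_2$ are non-commutative in these examples.

\end{document}
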